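\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\eps}{\varepsilon}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Theta divisor and first-order deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Tong: in characteristic $p>0$,
Raynaud's theta divisor of the generic curve of genus $g\geq 2$ is
geometrically integral and normal. A \v{C}ech computation on two open
sets shows that the universal theta divisor is normal. A single fibre
with normal crossings then carries normality over to the geometric
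generic fibre. The argument is the same for all $g$ and all $p$.
\end{abstract}

\maketitle

\section*{Introduction}

This note gives a short proof that Raynaud's theta divisor is normal
for the generic curve. We first describe the divisor. Fix an
algebraically closed field $k$ of characteristic $p>0$. A smooth
projective connected curve $X$ has a relative Frobenius morphism
$F\colon X\to X_1$, and differentiation identifies
\[
B=F_*\OO_X/\OO_{X_1}
\]
with the bundle of locally exact forms. For $L$ in the Jacobian $J_1$
of $X_1$ we have $\chi(B\otimes L)=0$, so the condition
$H^0(X_1,B\otimes L)\neq0$ is locally the vanishing of a determinant.
Raynaud \cite{R1} showed that this determinant is not identically
zero. Its divisor is denoted by $\Theta$.

When $p=2$ one obtains a classical theta divisor. For odd $p$ the
geometry of $\Theta$ is harder to reach. It matters in arithmetic,
because the torsion points of $\Theta$ give information on the
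fundamental group of $X$ (\cite{R2}, \cite{Tamagawa}). For the generic
curve, the basic result is the following.

\begin{maintheorem}[Tong {\cite[\S3.2]{Tong}}]
For every $p$ and every $g\geq2$, the theta divisor of the generic
curve of genus $g$ is geometrically integral and geometrically normal.
In particular it is smooth when $g=2$.
\end{maintheorem}

Tong's proof, the only earlier one known to us, is an induction on $g$
by degeneration to a curve with an elliptic tail. It relies on the
Igusa--Ekedahl theorem on the monodromy of $p$-torsion points, Mori's
computation of the N\'eron--Severi group of the generic Jacobian, the
\'etale local structure of deformations of double points, and a formal
comparison theorem from SGA~2 for non-proper schemes. We keep the idea
of degenerating to a curve of compact type. The induction and these
four tools are replaced by a calculation with tangent vectors. The
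results we quote are foundational: the existence of relative
Jacobians, cohomology and base change, the smoothness and
irreducibility of the moduli of stable curves, and Serre's normality
criterion.

The note is arranged as follows.

Section 1 constructs $\Theta$ in families and computes it for a chain
of ordinary elliptic curves, where it has normal crossings. This
material is known (\cite{Tango}, \cite[\S1.1]{R2},
\cite[\S\S1.1, 3.3]{Tong}), and we include the short arguments.

Section 2 contains the main point. A first-order deformation of $X$
leaves $X_1$ unchanged, but it moves $B$. We show that every class in
$H^1(B\otimes L)$ occurs as the obstruction to extending a given
nonzero section of $B\otimes L$. The reason is that, if $dh\neq0$, any
rational function can be written as $Dh$ for a rational vector field
$D$. It follows by linear algebra that the total space of $\Theta$
over a versal family of smooth curves is normal. Varying the curve in
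a Brill--Noether problem is a method of Arbarello and Cornalba
\cite{AC}. The closest precedent we know for our calculation is in
Hippold's work on strata of exact differentials \cite[\S4]{Hippold},
where local deformations of an exact form are glued by deforming the
curve. See also Wakabayashi's smoothness theorem for the moduli of
Tango structures \cite{Wakabayashi}. We do not use these results.

Section 3 passes from the total space to the geometric generic fibre.
This step is not automatic in characteristic $p$, and it is here that
the chain of elliptic curves is needed. In genus $2$, for instance,
the theta divisor of the chain is a nodal curve. If one of its nodes
persisted in the generic fibre, the total space would be singular in
codimension one, and Section 2 forbids this.

\section{The sheaf $B$ and its theta divisor}

\subsection{Construction in families}\label{construction}

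Let $S$ be a noetherian $k$-scheme. Let $X/S$ be a proper flat curve
with a section, whose geometric fibres are of \emph{compact type}:
they are connected nodal curves whose dual graphs are trees. Write
$X_1$ for the pull-back of $X$ by the absolute Frobenius of $S$, write
$F\colon X\to X_1$ for the relative Frobenius, and put
\[
B=B_X=\operatorname{coker}(\OO_{X_1}\to F_*\OO_X).
\]
This is the cokernel of a map of $S$-flat coherent sheaves. The map is
injective on geometric fibres, since these are reduced. Hence $B$ is
$S$-flat, and its formation commutes with base change.

The Jacobian $J_1=\Pic^0_{X_1/S}$ is an abelian scheme over $S$, and
there is a Poincar\'e sheaf $\mathcal P$ on $X_1\times_SJ_1$
(\cite{BLR}, 9.4/1, 9.2/8 and 8.2/4). For a geometric point $L$ of
$J_1$ we have
\[
\chi(B\otimes L)=\chi(F^*L)-\chi(L)=0 .
\]
By cohomology and base change (\cite[\S5]{AV}), the complex
$R\,\mathrm{pr}_{J_1*}(B\otimes\mathcal P)$ is therefore represented,
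locally on $J_1$ and compatibly with every base change, by a square
matrix
\[
M\colon\OO_{J_1}^{\,n}\longrightarrow\OO_{J_1}^{\,n}
\]
placed in degrees $0$ and $1$. The closed subscheme
$\Theta\subset J_1$ is defined by the zeroth Fitting ideal of
$R^1\mathrm{pr}_{J_1*}(B\otimes\mathcal P)$, that is, by the local
equation $\det M=0$. It does not depend on the choice of $\mathcal P$,
and its formation commutes with base change on $S$.

\subsection{The case of a chain of elliptic curves}

From now on $g\geq2$. Let $C$ be a stable curve over $k$ which is a
chain of $g$ ordinary elliptic curves $E^{(1)},\dots,E^{(g)}$. The
Jacobian of $C_1$ is the product of the elliptic curves
$A_i=\Pic^0(E^{(i)}_1)$. Let $q_i$ be its projection to $A_i$.

\begin{lemma}\label{chain}
The theta divisor of $C$ is
\[
\Theta_C=\sum_{i=1}^g\ \sum_{\substack{a\in A_i(k)\\
\text{of order }p}}q_i^{-1}(a).
\]
In particular it is a reduced connected divisor with simple normal
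crossings.
\end{lemma}

\begin{proof}
For an ordinary elliptic curve $E$, the morphism $F\colon E\to E_1$ is
a $\mu_p$-torsor. Thus $F_*\OO_E=\bigoplus_{j=0}^{p-1}N^j$ for an
invertible sheaf $N$ with $N^p\simeq\OO_{E_1}$. Since $h^0(\OO_E)=1$,
the sheaf $N$ is nontrivial, so $B_E=\bigoplus_{j=1}^{p-1}N^j$ is the
sum of the $p-1$ invertible sheaves of order $p$. The summand $N^j$
contributes a classical theta divisor in genus one, namely the reduced
point $[N^{-j}]$. So $\Theta_E$ is the sum of the points of order $p$.

Now consider the normalization sequence
\[
0\to\OO_C\to\bigoplus_i\OO_{E^{(i)}}\to\bigoplus_{\text{nodes}}k\to0 .
\]
The corresponding sequence for $C_1$ maps to the direct image of this
one under $F$, and the map on the last terms is an isomorphism. The
snake lemma gives $B_C\simeq\bigoplus_iB_{E^{(i)}}$. Locally on $J_1$,
the restriction of $\mathcal P$ to $E_1^{(i)}\times J_1$ is the
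pull-back by $1\times q_i$ of a Poincar\'e sheaf for $E_1^{(i)}$. We
can therefore take $M$ block diagonal, and
$\Theta_C=\sum_iq_i^*\Theta_{E^{(i)}}$. This divisor is connected
because $g\geq2$ and any two components with different indices $i$
meet.
\end{proof}

\section{Differential study of the universal theta divisor}
\label{differential}

Let $P\to S$ be a smooth morphism, and let $\Delta\subset P$ be a
closed subscheme defined locally by one equation $f$. We denote by
$\Sing(\Delta/S)$ the closed set on which $f$ and its relative
differential $d_{P/S}f$ vanish. Its formation commutes with base
change on $S$. When $S$ is smooth over $k$ we also have the set
$\Sing(\Delta/k)$, defined by $f$ and the full differential $df$, and
$\Sing(\Delta/k)\subset\Sing(\Delta/S)$.

In this section $S$ is a smooth irreducible $k$-variety and $X/S$ is a
\emph{smooth} curve of genus $g$ as in \S\ref{construction}. We assume
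that $X/S$ is \emph{versal}: for $s\in S(k)$, every deformation of
$X_s$ over $k[\eps]$, where $\eps^2=0$, is induced by a tangent vector
to $S$ at $s$.

\subsection{Review of the obstruction map}

Let $x\in J_1(k)$. It consists of a fibre $Y=X_s$ and an invertible
sheaf $L$ of degree $0$ on $Y_1$. The spaces
\begin{align*}
H^0_x&=H^0(Y_1,B_Y\otimes L)=\ker M(x),\\
H^1_x&=H^1(Y_1,B_Y\otimes L)=\operatorname{coker}M(x)
\end{align*}
have the same dimension $r(x)$, which is positive exactly when
$x\in\Theta$.

Let $T_xJ_1$ be the tangent space of the total space $J_1$ over $k$.
For $v\in T_xJ_1$, the derivative $\partial_vM$ induces a map
\[
\delta_v\colon H^0_x\longrightarrow H^1_x
\]
which depends linearly on $v$. The vector $v$ also defines a
deformation $Y'$ of $Y$ over $k[\eps]$, together with an invertible
sheaf $L'$ on $Y'_1$ lifting $L$. The cohomology of $B_{Y'}\otimes L'$
is computed by the matrix $M(x)+\eps\,\partial_vM$. Hence $\delta_v$
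is the connecting homomorphism of
\begin{equation}\label{extension}
0\to B_Y\otimes L\xrightarrow{\ \eps\ }B_{Y'}\otimes L'
\to B_Y\otimes L\to0 .
\end{equation}
We need two standard properties of these maps.

\begin{lemma}\label{matrix}
\textup{(1)} If $r(x)=1$, then $\partial_v(\det M)=0$ if and only if
$\delta_v=0$.

\textup{(2)} Let $Z\subset J_1$ be a reduced locally closed subscheme
through $x$ on which $r$ is constant. Then $\delta_v=0$ for all
$v\in T_xZ$.
\end{lemma}

\begin{proof}
(1) After constant changes of bases,
$M(x)=\operatorname{diag}(0,1,\dots,1)$. Then
$\partial_v(\det M)=\partial_vM_{11}$, which is the matrix of
$\delta_v$.

(2) The matrix $M|_Z$ has constant rank on a reduced scheme. So every
$\sigma\in\ker M(x)$ extends to a local section $\tilde\sigma$ of
$\ker(M|_Z)$. Differentiating $M\tilde\sigma=0$ gives
$(\partial_vM)\sigma=-M(x)\,\partial_v\tilde\sigma$, which is zero in
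$\operatorname{coker}M(x)$.
\end{proof}

\subsection{Application to $B$}

\begin{proposition}\label{surjective}
For every nonzero $\sigma\in H^0_x$, the linear map
\[
T_xJ_1\longrightarrow H^1_x,\qquad v\longmapsto\delta_v(\sigma)
\]
is surjective.
\end{proposition}

\begin{proof}
Identify the topological spaces of $Y$ and $Y_1$, so that $\OO_{Y_1}$
is the kernel of $d\colon\OO_Y\to\Omega^1_Y$. Write $\bar a$ for the
class in $B_Y$ of a function $a$.

On a small nonempty open set $W$, the sheaf $L$ has a generator $e$
and $\sigma=\bar h\otimes e$ with $h\in\OO_Y(W)$. Since $\sigma\neq0$
and $B_Y\subset F_*\Omega^1_Y$ is torsion-free, $dh\neq0$. Shrink $W$
so that $dh$ generates $\Omega^1_W$ and $Y\setminus W$ has at least
two points. Split $Y\setminus W$ into two nonempty sets, and let $U$
and $V$ be their complements. Then $U$, $V$ and $W$ are affine,
$U\cup V=Y$ and $U\cap V=W$.

Any class in $H^1_x$ is represented on this cover by a \v{C}ech
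cocycle $\bar\varphi\otimes e$ with $\varphi\in\OO_Y(W)$. Consider the
vector field
\[
D=\varphi\,\frac{d}{dh}
\]
on $W$. Let $Y'$ be the deformation of $Y$ obtained by gluing
$U\otimes k[\eps]$ to $V\otimes k[\eps]$ by the automorphism
$1+\eps D$ of $\OO_W[\eps]$. Since $D$ kills $\OO_{Y_1}$, the induced
gluing of the Frobenius twists is the identity. Thus
$Y'_1=Y_1\otimes k[\eps]$, and we may put $L'=L\otimes k[\eps]$. By
versality and the definition of $J_1$, the pair $(Y',L')$ comes from a
vector $v\in T_xJ_1$.

Over each of $U$ and $V$, the sheaf $B_{Y'}\otimes L'$ is identified
with $(B_Y\otimes L)\otimes k[\eps]$. On $W$ the two identifications
differ by
\[
\bar a\otimes e\longmapsto
\bar a\otimes e+\eps\,\overline{Da}\otimes e .
\]
The constant lifts of $\sigma$ over $U$ and over $V$ therefore differ
by $\eps\,\overline{Dh}\otimes e=\eps\,\bar\varphi\otimes e$. By
\eqref{extension}, $\delta_v(\sigma)$ is the given class, up to sign.
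\end{proof}

\begin{theorem}\label{total}
The set $\Sing(\Theta/k)$ has codimension at least $3$ in $J_1$. In
particular the total space $\Theta$ is a normal divisor.
\end{theorem}

\begin{proof}
Suppose that $\Sing(\Theta/k)$ contains an irreducible subvariety $Z$
of codimension at most $2$ in $J_1$. Replacing $Z$ by a dense open
subset, we may assume that $Z$ is smooth and that $r$ is constant on
it. Choose $x\in Z(k)$. If $r=1$, then Proposition \ref{surjective}
and Lemma \ref{matrix}(1) show that $d(\det M)$ is nonzero at $x$,
contrary to the choice of $Z$. Hence $r\geq2$.

By Lemma \ref{matrix}(2), $\delta_v$ depends only on the class of $v$
in the space $N=T_xJ_1/T_xZ$, whose dimension is at most $2$. For each
nonzero $\sigma\in H^0_x$, the map $v\mapsto\delta_v(\sigma)$ sends
$N$ onto $H^1_x$. So $\dim N=r=2$, and all these maps are bijective.
This says that $\delta_v(\sigma)\neq0$ whenever $v\in N$ and
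$\sigma\in H^0_x$ are both nonzero. Then $v\mapsto\det\delta_v$ is a
quadratic form in two variables with no nontrivial zero, which is
impossible over the algebraically closed field $k$.

The last assertion follows from Serre's criterion: an effective
Cartier divisor in a smooth variety is normal if it is regular in
codimension one.
\end{proof}

\section{The theta divisor of the generic curve}

\subsection{Preliminaries}

\subsubsection*{A family of stable curves}

Let $H_g$ be the $k$-scheme of tricanonically embedded stable curves
of genus $g$. Deligne and Mumford \cite{DM} proved that $H_g$ is
smooth and irreducible, and that the smooth curves form a dense open
subset. The \emph{generic curve} is the fibre over its generic point.

The curves of compact type form an open subset of $H_g$. In it, choose
a point representing the chain $C$ of Lemma \ref{chain}. Then choose a
connected affine \'etale neighbourhood $(S,o)$ of this point, lying
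over that open subset, on which the universal curve $X$ has a section.
The variety $S$ is smooth and irreducible. If $\bar\eta$ is a
geometric point over its generic point $\eta$, then $X_{\bar\eta}$ is
the geometric generic curve.

We obtain $\Theta\subset J_1$ over $S$, with $\Theta_o=\Theta_C$. The
image of $J_1\setminus\Theta$ in $S$ is open, and it contains $o$ by
Lemma \ref{chain}. We replace $S$ by this image. Then $\Theta$ is a
Cartier divisor in each fibre of $J_1$, so it is flat and proper over
$S$.

Let $S^\circ\subset S$ be the dense open set over which $X$ is smooth.
The family is versal there: $S\to H_g$ is \'etale, and a tricanonical
embedding extends to any first-order deformation because
$H^1(\omega^{\otimes3})=0$. So Section \ref{differential} applies over
$S^\circ$.

\subsubsection*{Divisors with one normal crossing fibre}

Normality of a total space does not imply normality of the geometric
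generic fibre. For odd $p$, the smooth surface $y^2=x^p-t$, fibred
over the $t$-line, is a counterexample; see \cite{Schroer} for a study
of this phenomenon. One fibre with normal crossings in a proper family
rules it out. The proof rests on the classical observation that the
partial derivatives of $t_1t_2$ are independent in every
characteristic.

\begin{proposition}\label{crossing}
Let $S$ be a smooth irreducible $k$-variety, let $\pi\colon P\to S$ be
proper and smooth of relative dimension $g\geq2$, and let
$\Delta\subset P$ be an effective Cartier divisor. Assume that for
some $o\in S(k)$ the fibre $\Delta_o$ is a reduced divisor with simple
normal crossings. Let $Z\subset\Sing(\Delta/S)$ be an irreducible
closed subvariety which dominates $S$ and has codimension at most $2$
in $P$. Then $Z\subset\Sing(\Delta/k)$.
\end{proposition}

\begin{proof}
By properness $Z_o$ is nonempty, and so
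$\dim Z_o\geq\dim Z-\dim S\geq g-2$. Every point of $Z_o$ lies on at
least two components of $\Delta_o$. The points lying on three or more
form a set of codimension at least $3$ in $P_o$. Hence some
$x\in Z_o(k)$ lies on exactly two.

Let $f$ be a local equation of $\Delta$ at $x$. Choose functions
$t_1,\dots,t_g$ on $P$ near $x$ which restrict to a regular system of
parameters of $P_o$ at $x$, with $f=t_1t_2$ on $P_o$. The $dt_i$ form
a basis of $\Omega^1_{P/S}$ near $x$. Let
$\partial_1,\dots,\partial_g$ be the dual basis. The functions
$\partial_1f$ and $\partial_2f$ restrict to $t_2$ and $t_1$ on $P_o$.
By the Jacobian criterion, in a small neighbourhood of $x$ the
subscheme
\[
\partial_1f=\partial_2f=0
\]
is smooth over $S$, integral, and of codimension $2$ in $P$. It
contains $Z$ in this neighbourhood, so by dimension it equals $Z$
there. Thus $Z\to S$ is smooth near $x$.

For every $z\in Z(k)$ near $x$, it follows that
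\[
T_zP=T_zZ+T_zP_{\pi(z)} .
\]
The differential $df$ vanishes on the first summand because $f|_Z=0$,
and on the second because $z\in\Sing(\Delta/S)$. So the closed set
$\Sing(\Delta/k)$ contains a dense open subset of $Z$, and hence all
of $Z$.
\end{proof}

\subsection{Normality and irreducibility}

We return to the family $X/S$ chosen above, and prove the theorem of
the introduction.

\begin{theorem}\label{main}
The divisor $\Theta_{\bar\eta}$ is normal and integral. If $g=2$, it
is smooth.
\end{theorem}

\begin{proof}
Suppose that $\Sing(\Theta_\eta/\eta)$ has an irreducible component of
codimension at most $2$ in $J_{1,\eta}$. Its closure $Z$ in $J_1$ lies
in $\Sing(\Theta/S)$, dominates $S$, and has codimension at most $2$.
By Lemma \ref{chain} and Proposition \ref{crossing}, $Z$ is contained
in $\Sing(\Theta/k)$. Over $S^\circ$ this contradicts Theorem
\ref{total}.

The singular locus of $\Theta_{\bar\eta}$ therefore has codimension at
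least $3$ in $J_{1,\bar\eta}$. It is empty if $g=2$, and for every $g$
Serre's criterion shows that $\Theta_{\bar\eta}$ is normal.

Finally, $\Theta_o$ is reduced and connected by Lemma \ref{chain}, so
$h^0(\OO_{\Theta_o})=1$. Since $\Theta$ is flat and proper over $S$,
the fibre $\Theta_{\bar\eta}$ is nonempty, and semicontinuity gives
$h^0(\OO_{\Theta_{\bar\eta}})\leq1$. So $\Theta_{\bar\eta}$ is
connected. Being normal, it is integral.
\end{proof}

\begin{remark}
The functions $s\mapsto\dim\Sing(\Theta_s/s)$ and
$s\mapsto h^0(\OO_{\Theta_s})$ are upper semicontinuous on $S$. The
conclusions of Theorem \ref{main} therefore hold for every curve in a
dense open subset of the moduli space.
\end{remark}

\end{document}
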